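\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fT}{\overline{\mathcal{T}}}
\newcommand{\fG}{\overline{\mathcal{G}}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}

\title{Secure Summation with Given Keys:\\ Capacity, Unequal Groupwise Keys, and Feasibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In secure summation, $K$ users send one message each to a server, which must learn the sum of their inputs and nothing more, even if it colludes with any user set from a prescribed family. We ask how many symbols of the sum a given key source can protect. First, we determine this capacity for every linear key source and every colluding family. It equals a minimum $\Gamma$ of normalized dual total correlations, taken over colluding sets and partitions of the remaining users. Over large fields the result is exact at every block length. Next, we deduce the capacity region for groupwise keys of arbitrary sizes on an arbitrary hypergraph, a setting in which Zhao and Sun had characterized feasibility and the symmetric case. Finally, we drop linearity. For every finite key source, the capacity with vanishing error and leakage is at most $\Gamma$, and it is positive if and only if $\Gamma$ is positive. Equality can fail, however: we exhibit two key sources with the same joint entropies and different capacities.
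\end{abstract}

\allowdisplaybreaks
\section{Introduction}
Distributed systems routinely add up private data, and federated learning \cite{Bonawitz} has made it important to know what it costs to do so securely. Zhao and Sun \cite{ZS} formulated this question as the secure summation problem. User $k$, one of $K$ users, has an input $W_k$ and a key $Z_k$ and sends one message to a server. The server must recover $W_1+\cdots+W_K$ and learn nothing else, even if it obtains the inputs and keys of some colluding users.

Three results are proved in \cite{ZS}. If the keys can be designed freely, each symbol of the sum costs one key symbol per user and $K-1$ in total. If every $G$ users share an independent key of a common size and any $T$ users may collude, where $2\le G\le K-T$, the optimal size is $(K-T-1)/\binom{K-T}{G}$. For an arbitrary hypergraph of groupwise keys and an arbitrary colluding family, the problem is feasible exactly when deleting any colluding set leaves a connected hypergraph. The rates in this last setting are left undetermined.

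Later work has treated freely designed keys under other security requirements \cite{LZS,YS,HU}, and symmetric groupwise keys with dropouts \cite{Wan}, without a server \cite{DSA}, or with relays \cite{HSA}. Yi et al.\ \cite{Yi} and Sun \cite{Sun} found the optimal rates, for a collusion threshold, when the users exchange their own randomness over secure links. In particular, \cite{Yi} gives a short explicit optimal code for symmetric pairwise keys. To our knowledge, the rates for general hypergraphs have remained open, and so has feasibility for general key distributions.

In this work the key distribution is given. To see what must be accounted for, take the hypergraph used as an example in \cite{ZS}, with keys $S_{\{1,2,4\}},S_{\{2,3\}},S_{\{3,4\}}$. Let their sizes per input symbol be $a,b,c$, and suppose that nobody colludes. The choice $(a,b,c)=(1,0,2)$ provides $K-1=3$ symbols in total and at least one across every cut. It still fails, because Users 1 and 2 need independent masks and have only one symbol between them. The obstruction is the three-block partition $\{1\},\{2\},\{3,4\}$. The exact conditions turn out to be
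\begin{equation}\label{eq:example}
a\ge1,\quad b+c\ge1,\quad a+b\ge2,\quad a+c\ge2,\quad a+b+c\ge3 .
\end{equation}

We show that partitions are the only obstruction for all linear keys and all colluding families (Theorem \ref{thm:linear}). This gives the capacity region of every hypergraph (Theorem \ref{thm:group}). The capacity formula $\Gamma$ resembles the secret key capacity \cite{CN,CZ}, with Han's dual total correlation \cite{Han} in place of total correlation. The converse rests on a monotonicity property due to Cerf, Massar, and Schneider \cite{CMS}. The achievability rests on a dual form of Lov\'asz's geometric Dilworth truncation theorem \cite{Lovasz,RW}; Dilworth truncation also governs communication for omniscience \cite{Ding}.

One would like the same formula to hold for every key distribution. We prove that it always decides feasibility (Theorem \ref{thm:feasible}). The scheme first uses the keys to reveal only the OR of some private bits, and then converts this into a sum by K\"orner--Marton coding \cite{KM}. Related ideas appear in secure modulo sum over multiple access channels \cite{Hayashi} and in additive randomized encodings \cite{HIKR,BEGI}, from which we take the ideas of encoding an OR by substituting uniform noise and of amplifying a leaky primitive. Finally, we show that the formula for the value of the capacity is false for general keys (Theorem \ref{thm:latin}). The proof combines conditionally independent copies \cite{ZY} with a count of Latin square configurations studied by Gowers and Long \cite{GL}.

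\bigskip
{\em Notation: We write $[K]=\{1,\dots,K\}$, $\cT^c=[K]\setminus\cT$, and $Z_{\cA}=(Z_k)_{k\in\cA}$. A partition $\cP$ has $|\cP|$ nonempty blocks. Entropies and logarithms are to base $q$.}

\section{Problem Statement}\label{sec:model}
A {\em key source} is a tuple $(Z_1,\dots,Z_K)$ of random variables with finite alphabets, where $K\ge2$. User $k$ holds its component $Z_k^n$ of $n$ i.i.d.\ samples, an input $W_k$ uniform on $\F_q^L$, and finite-valued private randomness $\Theta_k$. The variables $W_1,\dots,W_K,\Theta_1,\dots,\Theta_K,Z_{[K]}^n$ are mutually independent. Put
\[
Q_k=(W_k,Z_k^n,\Theta_k),\qquad W_\Sigma=\sum_{k\in[K]}W_k .
\]
User $k$ sends a message $X_k\in\F_q^{L_X}$ that is a function of $Q_k$. From $X=X_{[K]}$ the server forms an estimate $\widehat W(X)$.

The colluding family $\fT$ is any nonempty family of subsets of $[K]$ of size at most $K-2$, as larger sets impose no constraint. The case without collusion is $\fT=\{\emptyset\}$. An $(n,L,\epsilon)$ scheme satisfies
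\begin{align}
\mbox{[Correctness]}\qquad&\Pr\big(\widehat W(X)\ne W_\Sigma\big)\le\epsilon,\label{eq:corr}\\
\mbox{[Security]}\qquad&I\big(W_{[K]};X\mid W_\Sigma,Q_{\cT}\big)\le\epsilon L,\quad\forall\cT\in\fT.\label{eq:sec}
\end{align}
It is {\em perfect} if $\epsilon=0$, which is the requirement in \cite{ZS}. The {\em capacity} $C$ is the supremum of $\liminf L/n$ over sequences of schemes with $n\to\infty$ and $\epsilon\to0$. It is $0$ if there is no such sequence.

Our upper bounds on $C$ also hold with {\em public discussion}. This means that $X$ is any finite sequence of messages, with a fixed order of speakers, each a function of the speaker's $Q_k$ and of the earlier messages. None of our schemes uses this freedom.

For $\cT\in\fT$ and a partition $\cP$ of $\cT^c$, define
\begin{equation}\label{eq:D}
D_{\cT}(\cP)=H(Z_{\cT^c}\mid Z_{\cT})-\sum_{\cA\in\cP}H\big(Z_{\cA}\mid Z_{[K]\setminus\cA}\big).
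\end{equation}
For two blocks $\cA,\cA'$ this is $I(Z_{\cA};Z_{\cA'}\mid Z_{\cT})$. The central quantity of this paper is
\begin{equation}\label{eq:Gamma}
\Gamma=\min_{\cT\in\fT}\ \min_{\cP:\,|\cP|\ge2}\ \frac{D_{\cT}(\cP)}{|\cP|-1}.
\end{equation}
Finally, let $\Delta=\sum_{\cT\in\fT}(K-|\cT|-1)$, and let $\mu$ be the least positive integer with $q^\mu>\Delta$. Thus $\mu=1$ whenever $q>\Delta$.

\subsection{Linear Keys and General Groupwise Keys}
A key source is {\em linear} if $Z_k={\bf A}_kS$, where $S$ is uniform on $\F_q^d$ and the ${\bf A}_k$ are arbitrary matrices over $\F_q$.

Groupwise keys are a special case. Each set $\cG$ in a family $\fG$ of subsets of $[K]$ shares an independent uniform key $S_{\cG}$ of $L_{\cG}$ symbols, and $Z_k=(S_{\cG})_{\cG\ni k}$. Here we take $n=1$ and use the rates $R=L_X/L$ and $R_{\cG}=L_{\cG}/L$. The region $\mathcal R^*$ is the closure of the set of tuples $(R,(R_{\cG})_{\cG\in\fG})$ that are componentwise at least the rates of a perfect scheme. For a partition $\cP$ of $\cT^c$, let $\fG(\cT,\cP)$ consist of the sets $\cG\in\fG$ that avoid $\cT$ and meet at least two blocks of $\cP$.

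\subsection{Latin Square Keys}\label{sec:latinmodel}
Let $\circ$ be an operation on an $m$-element set whose table is a Latin square. The associated key source has $K=3$, independent uniform $Z_1,Z_2$, and $Z_3=Z_1\circ Z_2$.

The {\em pattern} of a quadruple $(a,a',b,b')$ is $(a\circ b,\,a\circ b',\,a'\circ b,\,a'\circ b')$. Let $\Omega$ be the number of ordered pairs of quadruples with the same pattern. A quadruple is determined by $a$ and the first three entries of its pattern, and these four values can be chosen freely. Hence $\Omega\le m^5$, with equality if and only if the first three entries of a pattern always determine the fourth. This is the classical quadrangle condition, which holds exactly when the square is a group table up to relabeling rows, columns, and symbols (see \cite{GL}).

\section{Results}
This section states the four theorems and explains what they say.

\subsection{Secure Summation with Linear Keys: Capacity}
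\begin{theorem}\label{thm:linear}
For every key source and colluding family, $C\le\Gamma$, even with public discussion. For every linear key source, every colluding family, and every $q$,
\[
C=\Gamma .
\]
More precisely, for linear keys and multiples $n,L$ of $\mu$, a perfect scheme exists if and only if $L\le n\Gamma$. It can be taken linear, with $L_X=L$ and no private randomness.
\end{theorem}

To interpret the formula, merge each block of $\cP$ into one user. The merged users need $|\cP|-1$ independent masks per symbol of the sum. Randomness known to the colluders hides nothing, and randomness confined to one block cannot be cancelled. What remains is $D_{\cT}(\cP)$.

With $\cT=\emptyset$, the partition $\{k\},[K]\setminus\{k\}$ and the partition into singletons give the two key bounds of \cite[Theorem 1]{ZS}. The proof is in Section \ref{sec:linear}.

\subsection{Secure Summation with General Groupwise Keys: Capacity Region}
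\begin{theorem}\label{thm:group}
For every $\fG$, $\fT$, and $q$, the region $\mathcal R^*$ consists of the nonnegative tuples with $R\ge1$ and
\begin{equation}\label{eq:region}
\sum_{\cG\in\fG(\cT,\cP)}R_{\cG}\ge|\cP|-1\quad\mbox{for all $\cT\in\fT$ and all partitions $\cP$ of $\cT^c$.}
\end{equation}
If $\mu$ divides $L$ and all $L_{\cG}$, a perfect scheme with these lengths and $L_X=L$ exists if and only if \eqref{eq:region} holds.
\end{theorem}

For one colluding set, \eqref{eq:region} is a weighted form of hypergraph partition connectivity \cite{FKK}. The theorem says that a single code meets the requirements of all colluding sets at no extra cost. The region is nonempty exactly when every $\fG(\cT,\cP)$ with $|\cP|\ge2$ is nonempty, which is \cite[Theorem 3]{ZS}. Listing the partitions of $[4]$ gives \eqref{eq:example}.

In the symmetric setting with $2\le G\le K-T$ we recover \cite[Theorem 2]{ZS}. The code there has input length $K!\binom{K-T}{G}M$ for a large $M$, and finding a short one is posed as a problem. For $q>\Delta$, the shortest capacity achieving code has input length exactly
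\begin{equation}\label{eq:short}
\binom{K-T}{G}\Big/\gcd\left(\binom{K-T}{G},\,K-T-1\right),
\end{equation}
and $\mu$ times this length suffices for every $q$. Unlike the code for $G=2$ in \cite{Yi}, ours are not explicit. The proofs are in Section \ref{sec:group}.

\subsection{Secure Summation with Arbitrary Keys: Feasibility Condition}
\begin{theorem}\label{thm:feasible}
For every key source, every colluding family, and every $q$, the following are equivalent: (i) $C>0$; (ii) $\Gamma>0$; (iii)
\begin{equation}\label{eq:cut}
I\big(Z_{\cA};Z_{\cT^c\setminus\cA}\mid Z_{\cT}\big)>0\quad\mbox{for all $\cT\in\fT$ and $\emptyset\ne\cA\subsetneq\cT^c$.}
\end{equation}
\end{theorem}

This extends the connectivity condition of \cite{ZS} to all key distributions. Arbitrarily weak and noisy dependence suffices, although the users never hear each other. In our scheme the mutual information in \eqref{eq:sec} tends to zero even without division by $L$.

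Some error must be allowed here. If the source has full support, the input tuples consistent with a given $X$ form a product set, and a zero-error scheme then reveals every input. The proof of the theorem is in Section \ref{sec:feasible}.

\subsection{Secure Summation with Nonlinear Keys: A Strict Gap}
\begin{theorem}\label{thm:latin}
For Latin square keys of order $m$, $\fT=\{\emptyset\}$, and every $q$, we have $\Gamma=\log m$ and, even with public discussion,
\begin{equation}\label{eq:latin}
C\le\frac{4\log m+\log\Omega}{9}.
\end{equation}
In particular, $C<\Gamma$ whenever the quadrangle condition fails.
\end{theorem}

For example, index the rows and columns of the following square by $0,\dots,4$.
\[
\begin{bmatrix}
0&1&2&3&4\\ 1&0&3&4&2\\ 2&3&4&0&1\\ 3&4&1&2&0\\ 4&2&0&1&3
\end{bmatrix}
\]
The quadruples $(0,1,0,1)$ and $(2,4,3,4)$ have patterns $(0,1,1,0)$ and $(0,1,1,3)$, so $C<1$ for $q=5$. The addition table of $\F_5$ gives a linear source with the same entropies $H(Z_{\cA})$ and with $C=1$. Thus no formula in these entropies can give the capacity of all sources.

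The gap can be a constant factor. Almost all Latin squares of order $m$ have $\Omega=O(m^4)$ \cite{KSSS}, and then $C\le\frac89\Gamma+O(1)$. The proof of the theorem is in Section \ref{sec:latin}.

\section{Proof of Theorem \ref{thm:linear}}\label{sec:linear}
\subsection{Converse}
For random variables $B_1,\dots,B_s,Y$, let $B_{-i}=(B_j)_{j\ne i}$. The dual total correlation and the total correlation are
\begin{align*}
D\big((B_i)_i\mid Y\big)&=H(B_{[s]}\mid Y)-\sum_iH(B_i\mid B_{-i},Y),\\
J\big((B_i)_i\mid Y\big)&=\sum_iH(B_i\mid Y)-H(B_{[s]}\mid Y).
\end{align*}
Both are additive over independent tuples, and both vanish if the $B_i$ are independent given $Y$. We need $J$ only in Section \ref{sec:latin}.

\begin{lemma}[\cite{CMS}]\label{lem:mono}
Neither $D$ nor $J$ increases if a function of $(B_i,Y)$ (a) replaces $B_i$, or (b) is appended to $Y$.
\end{lemma}
\begin{proof}
By the chain rule,
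\[
D=H(B_{-i}\mid Y)-\sum_{j\ne i}H(B_j\mid B_{-j},Y),\qquad
J=\sum_{j\ne i}H(B_j\mid Y)-H(B_{-i}\mid B_i,Y).
\]
The added entropies do not involve $B_i$, and the subtracted ones are all conditioned on $(B_i,Y)$. Operation (a) fixes the former and cannot decrease the latter. Operation (b) fixes the latter and cannot increase the former.
\end{proof}

Consider an $(n,L,\epsilon)$ scheme, possibly with public discussion. Fix $\cT$ and $\cP$, and put $\sigma_{\cA}=\sum_{k\in\cA}W_k$. Use additivity, then (b) for each message in turn, and then (a):
\begin{equation}\label{eq:c1}
nD_{\cT}(\cP)=D\big((Q_{\cA})_{\cA\in\cP}\mid Q_{\cT}\big)
\ge D\big((Q_{\cA})_{\cA\in\cP}\mid Q_{\cT},X\big)
\ge D\big((\sigma_{\cA})_{\cA\in\cP}\mid Q_{\cT},X\big).
\end{equation}
By \eqref{eq:sec} and the uniformity of the inputs,
\[
H\big((\sigma_{\cA})_{\cA\in\cP}\mid Q_{\cT},X\big)\ge H\big((\sigma_{\cA})_{\cA\in\cP}\mid Q_{\cT},W_\Sigma\big)-\epsilon L=(|\cP|-1)L-\epsilon L .
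\]
Each $\sigma_{\cA}$ is determined by the other block sums, $Q_{\cT}$, and $W_\Sigma$. So each entropy subtracted in the last term of \eqref{eq:c1} is at most $H(W_\Sigma\mid X)$, and
\[
nD_{\cT}(\cP)\ge(|\cP|-1)L-\epsilon L-|\cP|\,H(W_\Sigma\mid X).
\]
Fano's inequality gives $H(W_\Sigma\mid X)\le\epsilon L+1$, whence $C\le\Gamma$. For a perfect scheme $H(W_\Sigma\mid X)=0$, whence $L\le n\Gamma$.

\subsection{Achievability}
We begin with an example that shows the rank conditions to be met.

\subsubsection{Example: $K=4$, $\fT=\{\emptyset,\{3\}\}$}
Let $S_{\{1,2,4\}}=(S_1,S_2)$ and $S_{\{2,3\}}=S_3$, and send
\[
X_1=W_1+S_1,\quad X_2=W_2+S_2+S_3,\quad X_3=W_3-S_3,\quad X_4=W_4-S_1-S_2 .
\]
The four masks sum to zero and have rank $3$. Modulo the key $S_3$ of User 3, the other three masks have rank $2$. In both cases the zero sum is the only relation among the masks of the non-colluding users, so only the sum is revealed.

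\subsubsection{General Scheme}
It suffices to treat $q>\Delta$ and $n=1$. Indeed, after fixing a basis of $\F_{q^\mu}$ over $\F_q$, any $\mu$ samples form one sample of the linear source over $\F_{q^\mu}$ with the same matrices, and hence the same ranks. Likewise $\mu$ input symbols form one symbol, with the same addition. This replaces $(q,n,L)$ by $(q^\mu,n/\mu,L/\mu)$ and preserves $\Gamma$. Moreover, $n$ samples of a linear source form one sample of a linear source with value $n\Gamma$.

So assume $q>\Delta$, $n=1$, and $L\le\Gamma$. Let $V_k$ be the row space of ${\bf A}_k$ and $V_{\cA}=\sum_{k\in\cA}V_k$, so that $H(Z_{\cA})=\dim V_{\cA}$. Define the space of zero-sum masks
\[
N=\Big\{(b_1,\dots,b_K):\ b_k\in V_k,\ \sum_kb_k=0\Big\}.
\]
Given $b^1,\dots,b^L\in N$, User $k$ sends
\begin{equation}\label{eq:scheme}
X_k(j)=W_k(j)+b_k^jS,\quad j\in[L].
\end{equation}
The mask is a function of $Z_k$, and $\sum_kX_k=W_\Sigma$. Let $\rho_{\cT}$ be the dimension of the span of $\{b_k^j:k\in\cT^c,j\in[L]\}$ modulo $V_{\cT}$. Both $X_{\cT}$ and $\sum_{k\in\cT^c}X_k$ are determined by $(W_\Sigma,Q_{\cT})$, so
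\begin{align*}
I(W_{[K]};X\mid W_\Sigma,Q_{\cT})&=H(X_{\cT^c}\mid W_\Sigma,Q_{\cT})-H(X_{\cT^c}\mid W_{[K]},Z_{\cT})\\
&\le(K-|\cT|-1)L-\rho_{\cT}.
\end{align*}
The scheme is therefore perfect if
\begin{equation}\label{eq:rank}
\rho_{\cT}=(K-|\cT|-1)L,\quad\forall\cT\in\fT .
\end{equation}

\subsubsection{Existence of the Masks}
The next lemma is a dual form of Lov\'asz's theorem \cite{Lovasz}; see \cite[Theorems 5.2 and 5.5]{RW}. We prove the form that we need.

Let $E=\bigoplus_{k\in\cI}E_k$ be a finite-dimensional space over an infinite field $\F$. Let $e_k$ be the projection onto $E_k$, and $e_{\cA}=\sum_{k\in\cA}e_k$. For a subspace $M\subset E$ and $b=(b^1,\dots,b^L)\in M^L$, put
\[
M_b=M+\operatorname{span}\{e_kb^j:k\in\cI,\ j\in[L]\}.
\]

\begin{lemma}\label{lem:rank}
With $\cP$ ranging over all partitions of $\cI$, including the one-block partition,
\begin{equation}\label{eq:minmax}
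\max_{b\in M^L}\dim M_b=\min_{\cP}\sum_{\cA\in\cP}\Big(\dim e_{\cA}M+(|\cA|-1)L\Big).
\end{equation}
\end{lemma}
\begin{proof}
We have $M_b\subset\bigoplus_{\cA\in\cP}e_{\cA}M_b$. Since $\sum_{k\in\cA}e_kb^j\in e_{\cA}M$, we also have $\dim e_{\cA}M_b\le\dim e_{\cA}M+(|\cA|-1)L$. This proves `$\le$'.

For `$\ge$', use induction on $|\cI|$. For each nonempty $\cA\subset\cI$, the dimension of $e_{\cA}M_b$ is maximal on a nonempty Zariski open subset of $M^L$. Choose $b$ in all these subsets. Let $u\in\F^{\cI}$ act on $E$ as $\sum_ku_ke_k$, and consider the linear map
\[
\Phi_b:(\F^{\cI})^L\to E/M,\qquad(u^1,\dots,u^L)\mapsto\sum_ju^jb^j+M .
\]
Its image is $M_b/M$. If its kernel contains only tuples of constant vectors, its rank is at least $(|\cI|-1)L$, and the one-block partition proves the claim. This covers $|\cI|=1$.

Otherwise some ${\bf u}\in\ker\Phi_b$ has a nonconstant component $u^j$. We show that $u^jM\subset M_b$. Suppose that $v\in M$ and $u^jv\notin M_b$. Let $b(t)$ be $b$ with $b^j$ replaced by $b^j+tv$, so that $\Phi_{b(t)}({\bf u})=tu^jv+M$. Choose ${\bf w}_1,\dots,{\bf w}_r$ whose images under $\Phi_b$ form a basis of $M_b/M$. The vectors
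\[
\Phi_{b(t)}({\bf w}_1),\ \dots,\ \Phi_{b(t)}({\bf w}_r),\ u^jv+M
\]
are independent at $t=0$, and hence for all but finitely many $t$. For such a $t\ne0$ they all lie in the image of $\Phi_{b(t)}$, contradicting the maximality of $\dim M_b$.

Thus $u^jM\subset M_b$. Since $u^j$ scales each $e_kb^i$, it follows that $u^jM_b\subset M_b$. Let $\cA$ be a nonempty level set of $u^j$; it is a proper subset of $\cI$. The projection $e_{\cA}$ is a polynomial in $u^j$, so it preserves $M_b$, and
\[
M_b=e_{\cA}M_b\oplus e_{\cI\setminus\cA}M_b .
\]
Now $e_{\cA}M_b=(e_{\cA}M)_{e_{\cA}b}$, and $e_{\cA}$ maps $M^L$ onto $(e_{\cA}M)^L$. By the choice of $b$, the dimension of $e_{\cA}M_b$ is therefore the left side of \eqref{eq:minmax} for the subspace $e_{\cA}M$ and index set $\cA$. The same holds for $\cI\setminus\cA$. Apply the induction hypothesis to both and unite the two partitions.
\end{proof}

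Fix $\cT$ and extend scalars to the algebraic closure of $\F_q$, which changes no ranks. Apply Lemma \ref{lem:rank} with $\cI=\cT^c$ and $E_k=(V_k+V_{\cT})/V_{\cT}$, where $M$ is the kernel of the summation map $E\to V_{[K]}/V_{\cT}$. Then
\begin{align*}
\dim M&=\sum_{k\in\cI}\dim E_k-H(Z_{\cI}\mid Z_{\cT}),\\
\dim(M\cap\ker e_{\cA})&=\sum_{k\in\cI\setminus\cA}\dim E_k-H(Z_{\cI\setminus\cA}\mid Z_{\cT}).
\end{align*}
Subtracting gives $\dim e_{\cA}M=\sum_{k\in\cA}\dim E_k-H(Z_{\cA}\mid Z_{[K]\setminus\cA})$, and so
\[
\sum_{\cA\in\cP}\dim e_{\cA}M-\dim M=D_{\cT}(\cP).
\]
Reduction modulo $V_{\cT}$ maps $N$ onto $M$, because a sum $\sum_{k\in\cI}b_k$ that lies in $V_{\cT}$ can be cancelled by vectors $b_k\in V_k$, $k\in\cT$. Under this map $\rho_{\cT}=\dim M_b/M$. Hence
\[
\max\rho_{\cT}=\min_{\cP}\big[D_{\cT}(\cP)+(|\cI|-|\cP|)L\big]=(|\cI|-1)L .
\]
The last step uses $D_{\cT}(\cP)\ge(|\cP|-1)L$, with equality for the one-block partition.

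It remains to satisfy all $\cT$ at once over $\F_q$. Take an $\F_q$-basis $(\nu_i)$ of $N$ and write $b^j=\sum_it_{ji}\nu_i$ with indeterminates $t_{ji}$. For each $\cT$, form the matrix whose columns are the $b_k^j$ modulo $V_{\cT}$, for $j\in[L]$ and all but one $k\in\cT^c$. The omitted vectors are in the span of the others, so its rank is $\rho_{\cT}$. By the above it has a nonzero minor $f_{\cT}\in\F_q[(t_{ji})]$ of order $(K-|\cT|-1)L$.

Each indeterminate occurs, linearly, in at most $K-|\cT|-1$ columns. So $\prod_{\cT}f_{\cT}$ is a nonzero polynomial of degree at most $\Delta<q$ in each variable. It is therefore nonzero at some point over $\F_q$, and there \eqref{eq:rank} holds. This proves the finite length statement. Letting $n\to\infty$ gives $C\ge\Gamma$.

\section{Proof of Theorem \ref{thm:group}}\label{sec:group}
For groupwise keys, $H(Z_{\cT^c}\mid Z_{\cT})$ is the total length of the keys whose groups avoid $\cT$. Similarly, $H(Z_{\cA}\mid Z_{[K]\setminus\cA})$ is the total length of those whose groups lie inside $\cA$. Hence
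\[
D_{\cT}(\cP)=\sum_{\cG\in\fG(\cT,\cP)}L_{\cG},
\]
and \eqref{eq:region} says precisely that $L\le\Gamma$.

\subsection{Converse}
The converse in Section \ref{sec:linear} gives $L\le\Gamma$ for every perfect scheme. Correctness gives $L_X\ge I(X_k;W_\Sigma\mid Q_{[K]\setminus\{k\}})=L$, as in \cite[Lemma 1]{ZS}.

\subsection{Achievability}
If $\mu$ divides $L$ and all $L_{\cG}$, the keys are $\mu$ samples of the source with key lengths $L_{\cG}/\mu$, and Theorem \ref{thm:linear} applies. For a general point satisfying \eqref{eq:region}, take $L_{\cG}=\mu\lceil LR_{\cG}/\mu\rceil$ and let $L\to\infty$ through multiples of $\mu$.

\subsection{The Symmetric Case}
Let every $G\ge2$ users share $L_S$ symbols, and let $\fT$ consist of all sets of size at most $T$. The function $g(k)=\binom kG/(k-1)$ is nondecreasing for $k\ge2$: it vanishes for $k<G$, and for $k\ge G$,
\[
\frac{g(k+1)}{g(k)}=\frac{(k+1)(k-1)}{k(k+1-G)}>1 .
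\]
For a partition $\cP$ of $k=K-|\cT|$ users it follows that
\[
|\fG(\cT,\cP)|=\binom kG-\sum_{\cA\in\cP}\binom{|\cA|}{G}\ge g(k)\Big(k-1-\sum_{\cA\in\cP}(|\cA|-1)\Big)=g(k)(|\cP|-1),
\]
with equality for singletons. So $\Gamma=g(K-T)L_S$. The least $L$ for which $L=g(K-T)L_S$ has an integer solution $L_S$ is \eqref{eq:short}.

\section{Proof of Theorem \ref{thm:feasible}}\label{sec:feasible}
\subsection{Converse: (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii)}
The first implication is the bound $C\le\Gamma$. The second follows by taking two-block partitions in \eqref{eq:Gamma}.

\subsection{Achievability: (iii) $\Rightarrow$ (i)}
We use a standard distributed hashing lemma (compare \cite{YAG}). Distance means total variation distance.

\begin{lemma}\label{lem:hash}
Let $Y$ and $B_k$, $k\in\cJ$, be finite random variables, each $B_k$ a vector over $\F_q$. Suppose that $r_k\ge0$ and $\sum_{k\in\cA}r_k<H(B_{\cA}\mid Y)$ for all nonempty $\cA\subset\cJ$. Let ${\bf F}_k$ be independent uniform matrices with $\ell_k\le nr_k$ rows. Then the distance between $(Y^n,({\bf F}_kB_k^n)_{k\in\cJ})$ and $Y^n$ paired with an independent uniform vector, averaged over the matrices, is exponentially small in $n$.
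\end{lemma}
\begin{proof}
Take $\eta>0$ smaller than all the gaps in the hypothesis. Call $(y,b)$ good if $P(b_{\cA}\mid y)\le q^{-n(H(B_{\cA}\mid Y)-\eta)}$ for all nonempty $\cA$. By the Chernoff bound, the other pairs have exponentially small total probability.

Fix $y$. Let $\lambda$ be $P(\cdot\mid y)$ restricted to the good $b$, let $w\le1$ be its mass, and let $\lambda'$ be its image under the hashes. Write $\ell_{\cA}=\sum_{k\in\cA}\ell_k$ and $\ell=\ell_{\cJ}$. Two tuples that agree exactly on $\cA$ collide with probability $q^{\ell_{\cA}-\ell}$. Therefore
\[
\mathbb E\sum_x\lambda'(x)^2\le q^{-\ell}(w^2+\kappa),\qquad
\kappa=\sum_{\cA\ne\emptyset}q^{\ell_{\cA}-n(H(B_{\cA}\mid Y)-\eta)} .
\]
By Cauchy--Schwarz, $\mathbb E\sum_x|\lambda'(x)-wq^{-\ell}|\le\sqrt\kappa$, which is exponentially small.
\end{proof}

We first construct a scheme for one colluding set $\cT$. Put $\cI=\cT^c$ and $Y=Z_{\cT}$.

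\subsubsection{From Dependent Keys to a Private OR}
The main step produces variables whose sum is easier for the server to guess than any one of them.

\begin{lemma}\label{lem:or}
Suppose \eqref{eq:cut} holds for $\cT$. For some $n_0$, each User $k\in\cI$ can compute from $Z_k^{n_0}$ and private randomness a symbol $U_k\in\F_q$ and a message $\tX_k$ with the following property. For $\tY=(Y^{n_0},\tX_{\cI})$, $U_\Sigma=\sum_{k\in\cI}U_k$, and all distinct $k,k'\in\cI$,
\begin{equation}\label{eq:adv}
H(U_\Sigma\mid\tY)<H\big(U_k\mid U_{\cI\setminus\{k,k'\}},U_\Sigma,\tY\big).
\end{equation}
\end{lemma}
\begin{proof}
We first choose hashing rates. Write $h(\cA)=H(Z_{\cA}\mid Y)$. For an ordering of $\cI$, assign to User $k$ the entropy of $Z_k$ given $Y$ and the keys of the earlier users. These numbers add up to $h(\cI)$ over $\cI$, and to at most $h(\cA)$ over any $\cA$. If a nonempty proper subset $\cA$ comes last, they add up over $\cA$ to $H(Z_{\cA}\mid Y,Z_{\cI\setminus\cA})$, which is less than $h(\cA)$ by \eqref{eq:cut}. Average over all orderings and add a small $\eta>0$ to each number. As $|\cI|\ge2$, we obtain $r_k>0$ with
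\begin{equation}\label{eq:rates}
\sum_{k\in\cA}r_k<h(\cA)\quad(\emptyset\ne\cA\subsetneq\cI),\qquad\sum_{k\in\cI}r_k\ge h(\cI)+2\eta .
\end{equation}
Embed the key alphabets in vector spaces over $\F_q$. By Lemma \ref{lem:hash} we can fix matrices ${\bf F}_k$ with $\lfloor n_0r_k\rfloor$ rows such that, as $n_0\to\infty$, the hashes of every proper subset of $\cI$ are asymptotically uniform and independent of $Y^{n_0}$.

Fix $\delta\in(0,1)$. User $k$ privately draws $U_k\in\{0,1\}\subset\F_q$ with $\Pr(U_k=1)=\delta$, and sets
\[
\tX_k=\begin{cases}{\bf F}_kZ_k^{n_0}&\mbox{if }U_k=0,\\ \mbox{a fresh uniform vector of the same length}&\mbox{if }U_k=1.\end{cases}
\]
Let $U_\vee$ be the OR of the bits $U_k$. We claim that, as $n_0\to\infty$,
\begin{equation}\label{eq:or}
I(U_{\cI};\tY\mid U_\vee)\to0,\qquad H(U_\vee\mid\tY)\to0 .
\end{equation}
Let $P_*$ be the law of $Y^{n_0}$ paired with independent uniform messages. Given any nonzero value of $U_{\cI}$, only a proper subset of the users send hashes, so the law of $\tY$ is at distance $o(1)$ from $P_*$. As $U_{\cI}$ has a fixed finite alphabet, continuity of conditional entropy gives the first limit.

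For the second, consider the set of pairs $(y,x)$ such that $x$ is the hash tuple of some $z_{\cI}$ with $P(z_{\cI}\mid y)\ge q^{-n_0(h(\cI)+\eta)}$. Given $U_{\cI}=0$, this set contains $\tY$ with probability $1-o(1)$, by the law of large numbers. It has at most $q^{n_0(h(\cI)+\eta)}$ elements for each $y$, so by \eqref{eq:rates} its $P_*$-probability is at most $q^{K-n_0\eta}$. Testing membership thus recovers $U_\vee$ with vanishing error, and \eqref{eq:or} follows.

For any functions $B,B'$ of $U_{\cI}$,
\[
-I(U_{\cI};\tY\mid U_\vee)\le H(B\mid B',\tY)-H(B\mid B',U_\vee)\le H(U_\vee\mid\tY).
\]
It therefore suffices to prove \eqref{eq:adv}, for some $\delta$, with $U_\vee$ in place of $\tY$. We have $U_\Sigma=U_\vee$ unless at least two bits are $1$, an event of probability at most $K^2\delta^2$. By Fano's inequality,
\[
H(U_\Sigma\mid U_\vee)=O\big(\delta^2\log(1/\delta)\big).
\]
On the event $\{U_{\cI\setminus\{k,k'\}}=0,\ U_\Sigma=1\}$, exactly one of $U_k,U_{k'}$ is $1$, and each is equally likely. Hence
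\[
H\big(U_k\mid U_{\cI\setminus\{k,k'\}},U_\Sigma,U_\vee\big)\ge2\delta(1-\delta)^{|\cI|-1}\log2 .
\]
Choose $\delta$ small, and then $n_0$ large.
\end{proof}

\subsubsection{Scheme for One Colluding Set}
Fix $k'\in\cI$ and put $\cJ=\cI\setminus\{k'\}$. By Lemma \ref{lem:or} there are $\alpha,\beta$ with
\[
H(U_\Sigma\mid\tY)<\alpha<\beta<\min_{k\in\cJ}H\big(U_k\mid U_{\cJ\setminus\{k\}},U_\Sigma,\tY\big).
\]
Given $L$, repeat the construction of the lemma independently $s=\lceil(L+1)/(\beta-\alpha)\rceil$ times. This uses $n_0s=O(L)$ key samples. Let ${\bf F}$ be an $\ell\times s$ matrix, where $\ell=\lceil s\alpha\rceil+L\le s\beta$. The users in $\cT$ send their inputs and key samples in the clear. User $k\in\cI$ sends $\tX_k^s$ and
\begin{equation}\label{eq:km}
X'_k={\bf F}U_k^s+\begin{bmatrix}{\bf 0}\\ W_k\end{bmatrix}.
\end{equation}

For a uniformly random ${\bf F}$, the first $\lceil s\alpha\rceil$ entries of ${\bf F}U_\Sigma^s$, together with $\tY^s$, determine $U_\Sigma^s$ with vanishing average error. This is linear source coding with side information at a rate above $H(U_\Sigma\mid\tY)$ \cite{Csiszar}. Also, for each $k\in\cJ$, Lemma \ref{lem:hash} with the single source $U_k$ shows that ${\bf F}U_k^s$ is on average exponentially close to uniform given $(U^s_{\cJ\setminus\{k\}},U_\Sigma^s,\tY^s)$. By Markov's inequality one matrix has all these properties, and we fix it. Since $\ell=O(s)$, continuity of entropy and the chain rule give
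\begin{equation}\label{eq:pads}
H\big(({\bf F}U_k^s)_{k\in\cJ}\mid U_\Sigma^s,\tY^s\big)
\ge\sum_{k\in\cJ}H\big({\bf F}U_k^s\mid U^s_{\cJ\setminus\{k\}},U_\Sigma^s,\tY^s\big)\ge|\cJ|\ell-o(1).
\end{equation}

For correctness, the server knows $\tY^s$. It adds the vectors \eqref{eq:km}, decodes $U_\Sigma^s$ from the top entries, and subtracts ${\bf F}U_\Sigma^s$. This gives $\sum_{k\in\cI}W_k$, and hence $W_\Sigma$.

For security, note that $(U^s_{\cI},\tY^s)$ is independent of the inputs, and that $\tY^s$ contains the colluders' keys. Moreover $X'_{k'}$ is determined by $X'_{\cJ},U_\Sigma^s,W_\Sigma,W_{\cT}$. Therefore
\begin{align*}
I(W_{[K]};X\mid W_\Sigma,Q_{\cT})&\le I\big(W_{\cI};X'_{\cI},U_\Sigma^s,\tY^s\mid W_\Sigma,W_{\cT}\big)\\
&=I\big(W_{\cI};X'_{\cJ}\mid U_\Sigma^s,\tY^s,W_\Sigma,W_{\cT}\big)\\
&\le|\cJ|\ell-H\big(({\bf F}U_k^s)_{k\in\cJ}\mid U_\Sigma^s,\tY^s\big)\overset{\eqref{eq:pads}}{=}o(1).
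\end{align*}

\subsubsection{Scheme for All Colluding Sets}
Each user privately splits its input into uniform additive shares, $W_k=\sum_{\cT\in\fT}W_k^{\cT}$. All the shares are then independent and uniform. For each $\cT$, run the preceding scheme on the shares $W^{\cT}_{[K]}$, with fresh key samples and randomness. The server adds the results. The error vanishes, and the total number of samples is $O(L)$.

Fix $\cT$, and let $Q'$ collect the shares, key samples, and randomness of all users in all the other runs. Then $Q'$ is independent of everything in run $\cT$, and $W_{[K]}$ equals $W^{\cT}_{[K]}$ plus a function of $Q'$. So $W_{[K]}$ is independent of $Q'$ together with the keys and randomness of run $\cT$, which gives $I(W_{[K]};Q'\mid W_\Sigma,Q_{\cT})=0$. Marking the variables of run $\cT$ by a superscript, we obtain
\[
I(W_{[K]};X\mid W_\Sigma,Q_{\cT})\le I(W_{[K]};X\mid W_\Sigma,Q_{\cT},Q')
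=I\big(W^{\cT}_{[K]};X^{\cT}\mid W^{\cT}_\Sigma,Q^{\cT}_{\cT}\big)=o(1).
\]
Hence $C>0$.

\section{Proof of Theorem \ref{thm:latin}}\label{sec:latin}
Any two of the three keys are independent and determine the third. So $D_\emptyset(\cP)$ is $\log m$ for two blocks and $2\log m$ for three, and $\Gamma=\log m$.

Take a sequence of schemes, possibly with public discussion, with $n\to\infty$ and $\epsilon\to0$. By the converse of Theorem \ref{thm:linear}, $L=O(n)$, so all Fano terms below are $o(n)$. Let $\circ$ act coordinatewise, and put
\[
h_k=H(Z_k^n\mid X),\qquad h=H(Z_1^n,Z_2^n\mid X)=H(Z_{[3]}^n\mid X).
\]
We first show that, given $X$, the keys essentially determine the inputs.

\begin{lemma}\label{lem:labels}
There are $\F_q^L$-valued functions $\phi_1,\phi_2,\phi_3$ such that
\begin{gather}
\Pr\Big(\sum_k\phi_k(Z_k^n,X)\ne\widehat W(X)\Big)\le4\epsilon,\label{eq:l1}\\
H\big(\phi_3(Z_3^n,X)\mid X\big)\ge L-o(n).\label{eq:l2}
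\end{gather}
Moreover,
\begin{equation}\label{eq:l3}
2h-h_1-h_2-h_3\ge2L-n\log m-o(n).
\end{equation}
\end{lemma}
\begin{proof}
Each message depends only on its sender's data and on earlier messages. So the joint law of $(Q_1,Q_2,Q_3,X)$ has the form $P(z_1,z_2,z_3)\prod_kf_k(w_k,z_k,\theta_k,x)$. Hence, given $(Z_k^n,X)$, the input $W_k$ is independent of $\widehat W(X)-\sum_{j\ne k}W_j$. These two variables agree with probability at least $1-\epsilon$. Therefore the most likely value $\phi_k(Z_k^n,X)$ of $W_k$ is correct with probability at least $1-\epsilon$, which gives \eqref{eq:l1}.

Security gives $H(W_3\mid X)\ge L-\epsilon L$ and $H(W_{[3]}\mid X)\ge2L-\epsilon L$. By Fano's inequality these imply \eqref{eq:l2} and $h\ge2L-o(n)$. Finally, Lemma \ref{lem:mono} gives
\[
h_1+h_2+h_3-h\le J(Q_1,Q_2,Q_3\mid X)\le J(Q_1,Q_2,Q_3)=n\log m .
\]
Subtracting this from the bound on $h$ gives \eqref{eq:l3}.
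\end{proof}

We now build a random quadruple. Let $(a,b)=(Z_1^n,Z_2^n)$. Let $b'$ be a conditionally independent copy of $b$ given $(a,X)$, and then let $a'$ be a conditionally independent copy of $a$ given $(b,b',X)$. Jointly with $X$, each of the pairs $(a,b),(a,b'),(a',b),(a',b')$ is distributed as $(Z_1^n,Z_2^n)$. For $\xi=(a,a',b,b')$ we have
\begin{equation}\label{eq:xi}
H(\xi\mid X)=2H(a,b,b'\mid X)-H(b,b'\mid X)\ge2(2h-h_1)-2h_2 .
\end{equation}

Let $c=(c_1,c_2,c_3,c_4)$ be the pattern of $\xi$. Apply \eqref{eq:l1} to the four pairs and combine the equations with signs $+,-,-,+$. The terms $\phi_1,\phi_2,\widehat W$ cancel, so with probability at least $1-16\epsilon$,
\[
\phi_3(c_1,X)-\phi_3(c_2,X)-\phi_3(c_3,X)+\phi_3(c_4,X)=0 .
\]
By Fano's inequality and \eqref{eq:l2},
\begin{equation}\label{eq:pattern}
H(c\mid X)\le3h_3+o(n)+H\big(c_4\mid\phi_3(c_4,X),X\big)\le4h_3-L+o(n).
\end{equation}

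Let $\xi'$ be a conditionally independent copy of $\xi$ given $(c,X)$. In every coordinate, $\xi$ and $\xi'$ have the same pattern, so $(\xi,\xi')$ takes at most $\Omega^n$ values. Therefore
\begin{align*}
n\log\Omega&\ge H(\xi,\xi'\mid X)=2H(\xi\mid X)-H(c\mid X)\\
&\ge4(2h-h_1-h_2-h_3)+L-o(n)\\
&\ge9L-4n\log m-o(n),
\end{align*}
where the second line uses \eqref{eq:xi} and \eqref{eq:pattern}, and the third uses \eqref{eq:l3}. This proves \eqref{eq:latin}. If the quadrangle condition fails, then $\Omega<m^5$ and so $C<\log m$.

\section{Conclusion}
For arbitrary colluding families, we have found the secure summation capacity of all linear key sources, the capacity region of all groupwise key patterns, and the feasibility condition for all finite key sources. We have not determined the capacity of a general nonlinear source, and Theorem \ref{thm:latin} shows that it depends on more than the joint entropies of the keys. The exact optimal block lengths over fields with $q\le\Delta$ also remain open.

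\end{document}
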